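# One relation presents the standard Borel spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that standard Borel spaces form the initial countably complete Boolean extensive category. We show that equalizers, extensivity and Booleanness can all be replaced by one relation: *a binary sequence is zero or has a first 1*. Apart from a condition on the empty space, this relation presents the standard Borel spaces among all categories with countable products and coproducts. A similar relation presents the zero-dimensional Polish spaces, and the standard Borel spaces are their only proper nondegenerate localization. We also determine the initial κ-complete κ-extensive category for every uncountable regular κ, and we remove extensivity and Booleanness from Rischel's universal property of Markov kernels.

## 1. Introduction

Throughout, κ is an uncountable regular cardinal, and κ-small means of size less than κ. The terms κ-product, κ-limit and κ-coproduct refer to κ-small diagrams. A category is *extensive* (*κ-extensive*) if it has finite (κ-small) coproducts that are disjoint and stable under pullback [CLW]. Only pullbacks along coproduct injections are required to exist.

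We use the following categories.

- $\mathsf{SBor}$: standard Borel spaces and Borel maps.
- $\mathsf{Pol}_0$: zero-dimensional Polish spaces and continuous maps.
- $\mathsf{Bor}_\kappa$: the opposite of the category of κ-presented κ-complete Boolean algebras.
- $\mathsf U_\kappa$: locales isomorphic to a closed sublocale of $M^I$, where $M$ is discrete and nonempty and $M,I$ are κ-small.
- $\mathsf{BorelStoch}$: standard Borel spaces and Markov kernels.

### Previous results

**Theorem (Chen [C1]).** *$\mathsf{Bor}_\kappa$ is bi-initial among κ-complete Boolean extensive categories and functors preserving κ-limits and finite (equivalently, κ-small) coproducts. In particular this holds for $\mathsf{SBor}\simeq\mathsf{Bor}_{\omega_1}$.*

Here *Boolean* means that every subobject of every object has a complement. Building on this, Rischel [R, Theorem 1.1] proved that $\mathsf{BorelStoch}$ is bi-initial among countably extensive Boolean Markov categories with countable Kolmogorov products and a fair coin. Helfer, Lutz and Shinko [HLS] characterized the analytic spaces as a completion of $\mathsf{SBor}$. To my knowledge, the hypotheses of Chen's theorem have not previously been weakened.

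### New results

A *ΠΣ-category* is a category with countable products and countable coproducts. No compatibility between them is assumed. A *ΠΣ-functor* preserves both. Write $\mathbf 0,\mathbf 1$ for the initial and terminal objects, $\underline M=\coprod_M\mathbf 1$, $\mathbf 2=\underline{\{0,1\}}$ and $\mathbf N=\underline{\mathbb N}$. Every ΠΣ-category has morphisms

$$\ell:\ \mathbf 1+\coprod_{n\in\mathbb N}\mathbf 2^{\mathbb N}\to\mathbf 2^{\mathbb N},\qquad *\mapsto 0^\infty,\quad (n,x)\mapsto 0^n1x,$$

$$\delta:\ \coprod_{n\in\mathbb N}\mathbf N^{\mathbb N}\to\mathbf N^{\mathbb N},\qquad (n,x)\mapsto nx,$$

where juxtaposition is concatenation. Invertibility of $\ell$ is a form of Bishop's limited principle of omniscience. To handle the empty space we use the condition

$$\mathbf 0\times\mathbf 0\times\mathbf N\ \text{ is initial}.\tag{Z}$$

It is automatic when $\mathbf 0$ is strict. A functor of a given kind is *essentially unique* if there is exactly one natural transformation between any two functors of that kind.

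**Theorem A.** *Let $\mathsf C$ be a ΠΣ-category.*

1. *A ΠΣ-functor $F:\mathsf{SBor}\to\mathsf C$ exists if and only if $\ell$ is invertible in $\mathsf C$ and (Z) holds. It is essentially unique.*
2. *$F$ preserves every countable limit whose vertex is nonempty. It preserves all countable limits if and only if $\mathbf 0\to\mathbf 1\rightrightarrows\mathbf 2$ is an equalizer in $\mathsf C$.*

**Theorem B.** *If idempotents split in $\mathsf C$, then Theorem A also holds with $\mathsf{Pol}_0$ and $\delta$ in place of $\mathsf{SBor}$ and $\ell$. Splitting is needed only for existence.*

**Theorem C.** *For a ΠΣ-functor $F:\mathsf{Pol}_0\to\mathsf C$, exactly one of the following holds.*

1. *$F$ is faithful and conservative.*
2. *$F$ is isomorphic to the forgetful functor $\mathsf{Pol}_0\to\mathsf{SBor}$ followed by a faithful conservative ΠΣ-functor.*
3. *$F$ sends every nonempty space to a terminal object.*

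*Consequently, if $f$ is any continuous bijection in $\mathsf{Pol}_0$ that is not a homeomorphism, then $F$ factors through $\mathsf{SBor}$ if and only if it inverts $f$.*

For an infinite cardinal $\mu$, let
$$\ell_\mu:\ \mathbf 1+\coprod_{\alpha<\mu}\mathbf 2^{\{\beta:\,\alpha<\beta<\mu\}}\to\mathbf 2^\mu$$
send $*$ to the zero sequence and $(\alpha,x)$ to $0^\alpha1x$.

**Theorem D.**

1. *$\mathsf U_\kappa$ is bi-initial among all κ-complete κ-extensive categories and functors preserving κ-limits and κ-coproducts.*
2. *Let $\mathsf C$ be extensive with κ-products. A functor $\mathsf{Bor}_\kappa\to\mathsf C$ preserving κ-products and finite coproducts exists if and only if the zero sequence $\mathbf 1\to\mathbf 2^\mu$ is a coproduct injection for every infinite $\mu<\kappa$. It is essentially unique and preserves all κ-limits.*
3. *Let $\mathsf C$ be κ-extensive with κ-products. A functor $\mathsf{Bor}_\kappa\to\mathsf C$ preserving κ-products and κ-coproducts exists if and only if $\ell_\mu$ is invertible for every infinite $\mu<\kappa$.*

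In a Boolean extensive category every monomorphism is a coproduct injection. So Chen's universal property is a special case of D(2).

Call a Markov category $\mathsf M$ [F] *admissible* if it has countable Kolmogorov products [FR] and its deterministic subcategory $\mathsf M_{\det}$ has countable coproducts, preserved by the inclusion into $\mathsf M$ and by each $A\otimes-$. A *coin* is a morphism $c:\mathbf 1\to\mathbf 2$ of $\mathsf M$ with $\neg\circ c=c$.

**Theorem E.** *Let $\mathsf M$ be admissible. A strong Markov functor $\mathsf{BorelStoch}\to\mathsf M$ preserving countable coproducts and countable Kolmogorov products exists if and only if $\mathsf M$ has a coin and $\ell$ is invertible in $\mathsf M_{\det}$. It is essentially unique.*

Section 8 gives examples showing that these results are sharp. In particular, the analogue of Theorem A fails for every $\kappa>\omega_1$.

**Sources of ideas.** The Borel half of Section 3 is functorial semantics in the style of Lawvere and Gabriel–Ulmer. The localic half adapts the known correspondence between case distinctions, Boolean algebras with distinguished partitions, and ultraparacompact locales [J2, V, Ga]. The relation of such locales to limits of discrete locales is also known; see [C2], which credits Paseka. The proof of Theorem C is a categorical version of Grilliot's trick [Gr]. Section 7 follows Rischel's strategy of representing kernels by coin tosses and treating discrete kernels first.

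## 2. Preliminaries

### Spaces

We use these classical facts [Ke, 2.8, 7.8, 15.2, 15.6].

- **(S1)** Every nonempty object of $\mathsf{SBor}$ is a retract of $2^{\mathbb N}$. Every nonempty object of $\mathsf{Pol}_0$ is a retract of $\mathbb N^{\mathbb N}$.
- **(S2)** In $\mathsf{SBor}$ (respectively $\mathsf{Pol}_0$), a morphism from a Borel (respectively closed) subset of $X$ to a nonempty space extends to $X$.
- **(S3)** A standard Borel space is countable or isomorphic to $2^{\mathbb N}$. Bijections in $\mathsf{SBor}$ are isomorphisms.

### Boolean algebras

Write $\mathcal B(X)$ for the algebra dual to $X\in\mathsf{Bor}_\kappa$. The following facts are in [C1, §§3–4].

The category $\mathsf{Bor}_\kappa$ is κ-complete and κ-extensive. Its κ-limits are dual to colimits of κ-complete Boolean algebras, and κ-small partitions of $1$ in $\mathcal B(X)$ give coproduct decompositions of $X$. The algebra $\mathcal B(2^I)$ is free on $I$, so $\mathcal B(X)=\mathsf{Bor}_\kappa(X,2)$. Every $X$ is the fibre over $1$ of a map $2^I\to2$ with $I$ κ-small. Loomis–Sikorski duality gives $\mathsf{Bor}_{\omega_1}\simeq\mathsf{SBor}$.

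### Locales

See [J1] for background. The category $\mathsf{Loc}$ of locales is complete and κ-extensive.

**Lemma 1.** *$\mathsf U_\kappa$ is closed in $\mathsf{Loc}$ under κ-limits and κ-coproducts. Each of its objects is the fibre over zero of a map $M^I\to2^J$ with $M,I,J$ κ-small. Moreover $\mathsf U_{\omega_1}\simeq\mathsf{Pol}_0$.*

*Proof.* By regularity, the members of a κ-small family $(X_n)_{n\in N}$ are closed in a single $M^I$. Their product is closed in $M^{I\times N}$, and their coproduct is closed in $N\times M^I$. The diagonal of $M^I$ is closed, so equalizers are closed sublocales.

The locale $M^I$ has a κ-small base of clopens. A closed sublocale is therefore the complement of some $\bigvee_{j\in J}a_j$, with $a_j$ clopen and $J$ κ-small. It is the fibre of $(a_j)_j:M^I\to2^J$ over zero.

The locale $\mathbb N^{\mathbb N}$ is spatial [He]. Its closed subspaces are, up to homeomorphism, the zero-dimensional Polish spaces [Ke, 7.8]. ∎

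### Arguing by cases

In a category $\mathsf A$ with finite products, call a copower $\underline M$ *stable* if, for every $Z$, the maps $\langle m,\mathrm{id}\rangle:Z\to\underline M\times Z$ form a coproduct. An equation between maps out of $\underline M\times Z$ can then be checked *by cases*, that is, by substituting each constant $m$ for the first variable.

For stable copowers, $\underline M\times\underline N=\underline{M\times N}$. So functions of finitely many variables on the index sets induce morphisms, and identities between such functions remain true in $\mathsf A$. In particular, if $\mathbf 2$ is stable, then
$$B(Z)=\mathsf A(Z,\mathbf 2)$$
is a Boolean algebra, contravariantly in $Z$.

## 3. Realization by presheaves

We first construct the required functors with values in presheaves. Let $\mathbf y$ be the Yoneda embedding.

**Proposition 2.** *Let $\mathsf A$ have κ-products, and suppose we are in one of two cases.*

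- *Borel case. Let $\mathsf S=\mathsf{Bor}_\kappa$, and call only the object $2$ basic. Assume that $\mathbf 2$ exists and is stable in $\mathsf A$. Assume that for every infinite $\mu<\kappa$ there is $e:\mathbf 2^\mu\to\mathbf 2$ with*
$$e(\vec 0)=0,\qquad \pi_\alpha\le e\quad(\alpha<\mu).\tag{1}$$
- *Localic case. Let $\mathsf S=\mathsf U_\kappa$, and call the nonempty κ-small discrete locales basic. Assume that $\underline M$ exists and is stable in $\mathsf A$ for every basic $M$.*

*Then there is a functor $P$ from $\mathsf S$ to presheaves on $\mathsf A$ with the following properties.*

- **(P1)** *$P$ preserves κ-limits.*
- **(P2)** *$PT\cong\mathbf y\underline T$ for basic $T$, compatibly with the points of $T$.*
- **(P3)** *Let $\mathsf S'\subseteq\mathsf S$ be a full subcategory containing the basic objects and closed under κ-products. Let $G:\mathsf S'\to\mathsf A$ preserve κ-products and the basic copowers of $1$. Then there is a natural transformation $\theta:\mathbf yG\to P|_{\mathsf S'}$ that is invertible at basic objects.*

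### Proof in the Borel case

Any $e$ satisfying (1) computes joins. Indeed, by cases on $a$,
$$e\big((a\wedge x_\alpha)_\alpha\big)=a\wedge e(x).$$
If $x_\alpha\le b$ in $B(Z)$ for all $\alpha$, taking $a=\neg b$ gives $e(x)\le b$. Hence $e(x)=\bigvee_\alpha x_\alpha$. Thus $B(Z)$ is κ-complete, and precomposition preserves κ-small joins.

Let $(PX)(Z)$ be the set of κ-complete homomorphisms $\mathcal B(X)\to B(Z)$. Then (P1) is immediate. Property (P2) holds because $\mathcal B(2)$ is free on one generator.

For (P3), the assignment $a\mapsto Ga$ is a Boolean homomorphism $\mathcal B(X)=\mathsf S(X,2)\to B(GX)$. The join map $2^\mu\to2$ of $\mathsf S$ satisfies (1). Its image under $G$ therefore satisfies (1) and computes joins. So the homomorphism is κ-complete and is an element of $(PX)(GX)$. These elements are natural in $X$ and define $\theta$ by the Yoneda lemma. At $X=2$ we obtain the isomorphism in (P2). ∎

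### Proof in the localic case

**Decompositions.** Let $M$ be basic and $p:Z\to\underline M$. Let $p_m\in B(Z)$ be the composite of $p$ with the indicator of $m$. Call the family $(p_m)_m$ a *decomposition*. It has the following properties.

**(a)** The $p_m$ are pairwise disjoint. We have $\langle p,q\rangle_{(m,n)}=p_m\wedge q_n$, and $p_m\le(hp)_{h(m)}$ for any function $h:M\to N$. Enlarging $M$ only adds zeros to the family.

These are identities between functions on sets.

**(b)** If $a\wedge p_m=0$ for all $m$, then $a=0$.

Define $\mathrm{ev}:\underline M\times Y^M\to Y$ by $\mathrm{ev}(m,y)=y_m$. By cases, $\mathrm{ev}(p,(a\wedge p_m)_m)=a$ and $\mathrm{ev}(p,\vec0)=0$.

**(c)** If $p,q:Z\to\underline M$ and $p_m=q_m$ for all $m$, then $p=q$.

Let $a\in B(Z)$ be the indicator of $p\ne q$. Then $a\wedge p_m=a\wedge p_m\wedge q_m=0$, so $a=0$ by (b). Now use the identity $p=(\text{if }a\text{ then }p\text{ else }q)$.

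**(d)** Given $q^m:Z\to\underline N$ for $m\in M$, there is $r:Z\to\underline N$ with $p_m\wedge r_n=p_m\wedge q^m_n$ for all $m,n$.

Take $r=\mathrm{ev}(p,(q^m)_m)$ and argue by cases.

**A locale for each object.** The nonempty down-sets of $B(Z)$ form a frame. For such a down-set $D$, put
$$jD=\{a:\text{some decomposition }p\text{ has }a\wedge p_m\in D\text{ for all }m\}.$$
The operator $j$ is monotone and inflationary, and it preserves binary intersections by (a). It is idempotent by (d): regularity of κ lets us use one index set $N$ for all the witnessing decompositions. So $j$ is a nucleus. Let $LZ$ be the locale whose opens are its fixed points.

By (b), every principal down-set ${\downarrow}a$ is fixed. Each decomposition gives a partition $({\downarrow}p_m)_m$ of $LZ$, meaning a cover by pairwise disjoint opens. Hence the ${\downarrow}a$ form a base of clopens. By the definition of $j$, every open cover is refined by a κ-small partition, ignoring empty parts. Call a locale with these last two properties *κ-ultraparacompact*.

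Suppose that a Boolean homomorphism $h:B(Z)\to B(Z')$ preserves decompositions. Here $Z,Z'$ may lie in different categories. Then $h[jD]\subseteq j({\downarrow}h[D])$. Consequently $D\mapsto j({\downarrow}h[D])$ is a frame homomorphism on fixed points, and it is the unique one sending ${\downarrow}a$ to ${\downarrow}h(a)$. In particular, $L:\mathsf A\to\mathsf{Loc}$ is a functor. Define
$$(PX)(Z)=\mathsf{Loc}(LZ,X).$$
Property (P1) follows from Lemma 1.

**Proof of (P2).** A map $LZ\to M$ is a partition $(U_m)_{m\in M}$. The natural map $p\mapsto({\downarrow}p_m)_m$ is injective by (c).

Given a partition $(U_m)$, we have $1\in j(\bigcup_mU_m)$. So there are $q:Z\to\underline N$ and $h:N\to M$ with $q_n\in U_{h(n)}$. Put $p=hq$. In both partitions $(U_m)$ and $({\downarrow}p_m)$, the part indexed by $h(n)$ contains ${\downarrow}q_n$. Both therefore have $m$-th part $\bigvee_{h(n)=m}{\downarrow}q_n$. This proves surjectivity.

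**Proof of (P3).** Apply the construction of $L$ to $\mathsf{Loc}$ itself. There $B(X)$ is the algebra of clopens, and the decompositions are the partitions with a basic index set. The map $D\mapsto\bigvee D$ defines a natural morphism $\eta_X:X\to LX$.

If $X$ is κ-ultraparacompact, then $\eta_X$ is invertible. The frame map is onto because the clopens form a base. If a clopen $a$ satisfies $a\le\bigvee D$, then refining the cover $D\cup\{\neg a\}$ shows that $a\in jD$. So the frame map is also injective.

Now let $X=\lim X_i$, with each $X_i$ κ-ultraparacompact. The maps $\eta_{X_i}^{-1}\circ L\pi_i$ induce $r:LX\to X$ with $r\eta_X=\mathrm{id}$. A retract of a κ-ultraparacompact locale is κ-ultraparacompact: pull an open or a cover back along the retraction, decompose it, and restrict along the section. So this class is closed under limits. By Lemma 1, $\eta_X$ is invertible for every $X\in\mathsf U_\kappa$.

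For $G$ as in (P3), the map $a\mapsto Ga$ is a Boolean homomorphism $B(X)\to B(GX)$ preserving decompositions. It gives a natural map $LGX\to LX\cong X$, and hence $\theta$. At basic objects, $\theta$ is the bijection in (P2). ∎

## 4. Proof of Theorems A and B

Let $(\mathsf S,T,d)$ be $(\mathsf{SBor},2,\ell)$ or $(\mathsf{Pol}_0,\mathbb N,\delta)$. Let $\mathsf S_+$ be the full subcategory of nonempty spaces. In $\mathsf S$, the map $d$ is invertible and (Z) holds. These conditions on $\mathsf C$ are therefore necessary.

Assume that they hold, and for now that idempotents split in $\mathsf C$. Put $Q=\underline T^{\mathbb N}$, and let $\mathsf A\subseteq\mathsf C$ be the full subcategory of retracts of $Q$. It contains $\underline M$ whenever $0<|M|\le|T|$. It is closed under retracts, and under countable products because $Q^{\mathbb N}\cong Q$.

**Step 1: distributivity in $\mathsf A$.** We claim that the maps $Q\to Q$, $x\mapsto tx$, for $t\in T$, form a coproduct. For $d=\delta$ this is the hypothesis.

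For $d=\ell$, let $f_0,f_1:Q\to Y$ be morphisms of $\mathsf C$. Since $\ell$ is invertible, a map $f:Q\to Y$ satisfies $f(0x)=f_0(x)$ if and only if
$$f(0^\infty)=f_0(0^\infty),\qquad f(0^{n+1}1x)=f_0(0^n1x)\quad(n\in\mathbb N).$$
Together with $f(1x)=f_1(x)$, these equations prescribe $f\ell$ exactly once on each summand. They have a unique solution $f$, which proves the claim.

Thus $\coprod_TQ\to\underline T\times Q$ is invertible. The map $\coprod_MZ\to\underline M\times Z$ is natural in $M$ and $Z$, and a retract of an isomorphism is an isomorphism. So $\underline M$ is stable in $\mathsf A$ for $0<|M|\le|T|$.

In the Borel case, define $e:Q\to\mathbf 2$ by $e(0^\infty)=0$ and $e(0^n1x)=1$. Then (1) holds, since $\pi_k\wedge e=\pi_k$ on each summand of $\ell$. In both cases Proposition 2 now applies to $\mathsf A$, with $\kappa=\omega_1$.

**Step 2: nonempty spaces.** We have $P(T^{\mathbb N})\cong\mathbf yQ$. By (S1) and splitting of idempotents, $PX$ is representable for every $X\in\mathsf S_+$. We obtain $F:\mathsf S_+\to\mathsf A$ with $\mathbf yF\cong P$. It preserves countable products, and it sends $T$ with its points to $\underline T$ with its points.

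Let $(Y_j\to T^{\mathbb N})_{j\in J}$ be the cocone defining $d$. Its legs are built from projections and constants. So $F$ sends it to the corresponding cocone of $\mathsf C$, which is a coproduct by hypothesis.

Let $(X_m)_{m\in M}$ be a nonempty countable family in $\mathsf S_+$. Identify $M$ with a set of indices $j$ for which $Y_j=T^{\mathbb N}$, and present $X_m$ as a retract of $Y_m$. Map each remaining $Y_j$ constantly to a fixed $X_{m_0}$. These maps exhibit
$$\coprod_mFX_m\to F\Big(\coprod_mX_m\Big)\quad\text{as a retract of}\quad\coprod_jFY_j\to F\Big(\coprod_jY_j\Big).$$
The second map is invertible, so the first is too.

**Step 3: the empty space.** Put $F\emptyset=\mathbf 0$. No nonempty space maps to $\emptyset$, so this extends $F$ to $\mathsf S$. The extension preserves all countable coproducts.

The objects $\mathbf 0\times\mathbf 0$ and $\mathbf 0\times\underline T$ are retracts of $\mathbf 0\times\mathbf 0\times\mathbf N$, so they are initial. In particular the two projections of $\mathbf 0\times\mathbf 0$ agree. Hence $\mathbf 0$ is subterminal, and $\mathbf 0^I\cong\mathbf 0$ for $I\ne\emptyset$. It follows that
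$$\mathbf 0\times Q\cong(\mathbf 0\times\underline T)^{\mathbb N}\cong\mathbf 0.$$
A countable product $\prod_iFX_i$ with some $X_i$ empty is a retract of this object, so it is initial. Thus $F$ is a ΠΣ-functor.

**Step 4: uniqueness.** Any ΠΣ-functor $G$ maps $\mathsf S_+$ into $\mathsf A$. The transformation $\theta$ of (P3) is invertible at $T$, hence at $T^{\mathbb N}$, hence at its retracts. Also $G\emptyset$ is initial. So $G\cong F$.

A natural endomorphism of $F$ is the identity at $\emptyset$ and $1$. It is then the identity at the coproduct $T$, at $T^{\mathbb N}$, and at all retracts of $T^{\mathbb N}$. This proves essential uniqueness.

**Step 5: idempotents.** For general $\mathsf C$, the idempotent completion $\overline{\mathsf C}$ is a ΠΣ-category, and $\mathsf C\to\overline{\mathsf C}$ is a fully faithful ΠΣ-functor. So uniqueness holds in $\mathsf C$. By (S3), every value of $F:\mathsf{SBor}\to\overline{\mathsf C}$ is isomorphic to a countable copower of $\mathbf 1$ or to $\mathbf 2^{\mathbb N}$. These objects lie in $\mathsf C$, which gives existence in Theorem A.

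**Step 6: limits.** We use the following observation.

**Lemma 3.** *Let $F:\mathsf S\to\mathsf C$ preserve finite products. Let $f,g:X\to Y$ have equalizer $E$, and let $h:Z\to FX$ satisfy $(Ff)h=(Fg)h$. If $W\ne\emptyset$ and $u,v:X\to W$ agree on $E$, then $(Fu)h=(Fv)h$.*

*Proof.* The prescriptions
$$k(x,y,y)=u(x),\qquad k(x,f(x),g(x))=v(x)$$
are defined on two Borel (respectively closed) subsets of $X\times Y\times Y$, and they agree on the intersection. Extend $k$ to the whole product by (S2). Then
$$(Fu)h=Fk\,\langle h,(Ff)h,(Ff)h\rangle=Fk\,\langle h,(Ff)h,(Fg)h\rangle=(Fv)h.\qquad∎$$

Every countable limit is an equalizer of two maps between countable products. So it suffices to consider an equalizer $i:E\to X$ and a map $h$ as in the lemma.

If $E\ne\emptyset$, choose a retraction $r$ of $i$. The lemma with $u=\mathrm{id}$ and $v=ir$ shows that $h$ factors through the split monomorphism $Fi$. Hence $F$ preserves this equalizer.

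If $E=\emptyset$, the lemma shows that the two constant maps $Z\to\mathbf 2$ agree. If $\mathbf 0\to\mathbf 1\rightrightarrows\mathbf 2$ is an equalizer, there is then exactly one map $Z\to\mathbf 0$. So $h$ factors through $\mathbf 0\times FX\cong\mathbf 0$, and the factorization is unique. Conversely, that diagram is the image of an equalizer in $\mathsf S$, so the condition is necessary. ∎

## 5. Proof of Theorem C

Suppose first that the points $0,1:\mathbf 1\to\mathbf 2$ coincide in $\mathsf C$. Any two parallel maps $f,g:X\to Y$ are the restrictions of one map $2\times X\to Y$, so $Ff=Fg$. For nonempty $X$, apply this to the identity and a constant map. We get $FX\cong\mathbf 1$, which is alternative (3).

Now suppose that the two points differ. We claim that every ΠΣ-functor $G$ from $\mathsf{Pol}_0$ or $\mathsf{SBor}$ to $\mathsf C$ is faithful and inverts only bijections.

If $f(x)\ne g(x)$, choose $\chi:Y\to2$ with $\chi f(x)=0$ and $\chi g(x)=1$. This shows $Gf\ne Gg$. If $Gf$ is invertible, then $f$ is injective by faithfulness. Suppose that $f$ misses a point $y$. Then $f$ and the constant map with value $y$ have empty equalizer, while $(Gf)^{-1}Gy:\mathbf 1\to GX$ equalizes their images. Lemma 3 gives $0=1$, a contradiction. This proves the claim.

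If (1) fails, then $F$ inverts a continuous bijection $f:X\to Y$ with discontinuous inverse. Choose $y_n\to y$ in $Y$ and an open neighbourhood $U$ of $x=f^{-1}(y)$ containing none of the points $x_n=f^{-1}(y_n)$. Define a continuous map $t:2^{\mathbb N}\to Y$ by
$$t(0^\infty)=y,\qquad t(0^n1z)=y_n.$$
Writing $[s]$ for the cylinder of sequences extending $s$, the pullback of $f$ along $t$ is
$$W=\{(0^\infty,x)\}\ \cup\ \bigcup_n\,[0^n1]\times\{x_n\}\ \subseteq\ 2^{\mathbb N}\times X.$$
Each displayed piece is open in $W$; the first is $W\cap(2^{\mathbb N}\times U)$. So the projection $W\to2^{\mathbb N}$ is isomorphic to $\ell$.

By Theorem B, $F$ preserves this nonempty pullback. Hence $\ell$ is invertible in $\mathsf C$. Condition (Z) holds because $F$ exists. Theorem A gives $F':\mathsf{SBor}\to\mathsf C$, and uniqueness in Theorem B identifies $F$ with the composite through $F'$. By the claim and (S3), $F'$ is faithful and conservative. This is alternative (2).

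The alternatives exclude each other, as one sees from which of $\ell$ and $2\to1$ they invert. In cases (2) and (3), $F$ inverts all continuous bijections and factors through $\mathsf{SBor}$. In case (1) it inverts only homeomorphisms and does not factor. This gives the last assertion. ∎

## 6. Proof of Theorem D

**(1)** By Lemma 1, $\mathsf U_\kappa$ is κ-complete and κ-extensive. Let $\mathsf C$ be another such category. Its κ-small copowers of $\mathbf 1$ are stable, so Proposition 2 applies with $\mathsf A=\mathsf C$.

By Lemma 1, (P1) and (P2), every $PX$ is representable. Thus $P\cong\mathbf yF$ for a functor $F$ preserving κ-limits and the basic copowers. The empty locale is the pullback of the two points of $2$, so $F\emptyset=\mathbf 0$. For basic $M$, the map $F(\coprod_mX_m)\to\underline M$ has fibres $FX_m$. By κ-extensivity its domain is their coproduct.

If $G$ also preserves κ-limits and κ-coproducts, then $\theta$ is invertible at powers of basic objects. By Lemma 1 it is invertible everywhere, so $G\cong F$. An endomorphism of $F$ is the identity at each $M^I$, as in Step 4. It is then the identity at $X\subseteq M^I$, since $FX\to F(M^I)$ is monic.

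**(2)** In $\mathsf{Bor}_\kappa$, the zero point of $2^\mu$ is the summand defined by $\bigwedge_\alpha\neg\pi_\alpha$. This gives necessity.

Conversely, write $\mathbf 2^\mu=\mathbf 1+R$, with the zero sequence as first injection. Let $e$ be $0$ on $\mathbf 1$ and $1$ on $R$. It satisfies (1), so Proposition 2 applies with $\mathsf A=\mathsf C$.

Each $X\in\mathsf{Bor}_\kappa$ is a fibre of a map $2^I\to2$, and $\mathsf C$ has pullbacks along coproduct injections. So $PX$ is representable. The resulting functor $F$ preserves κ-limits, and it preserves finite coproducts as in part (1).

A functor between extensive categories that preserves finite coproducts also preserves fibres of maps to $2$. So the uniqueness argument of part (1) applies to every $G$ preserving κ-products and finite coproducts.

**(3)** The elements $\bigwedge_\beta\neg\pi_\beta$ and $\pi_\alpha\wedge\bigwedge_{\beta<\alpha}\neg\pi_\beta$, for $\alpha<\mu$, partition $1$ in $\mathcal B(2^\mu)$. The corresponding summands are the legs of $\ell_\mu$. So $\ell_\mu$ is invertible in $\mathsf{Bor}_\kappa$, which gives necessity.

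If every $\ell_\mu$ is invertible in $\mathsf C$, part (2) supplies $F$. Let $X=\coprod_{\alpha<\mu}X_\alpha$. Define $\chi:X\to2^\mu$ to be constant on $X_\alpha$, with value the indicator of $\{\alpha\}$. The legs of $\ell_\mu$ pull back along $\chi$ to $\emptyset\to X$ and the injections $X_\alpha\to X$. The functor $F$ preserves these pullbacks, and it sends the legs of $\ell_\mu$ to a coproduct cocone. By κ-extensivity, $FX=\coprod_\alpha FX_\alpha$. ∎

## 7. Proof of Theorem E

Kolmogorov products are products in $\mathsf M_{\det}$, and a morphism of $\mathsf M$ into one is the same as a compatible family of finite marginals [FR]. Thus $\mathsf M_{\det}$ is a ΠΣ-category, and it satisfies (Z) by distributivity. A functor as in the theorem restricts to a ΠΣ-functor $\mathsf{SBor}\to\mathsf M_{\det}$ and sends the fair coin to a coin. This gives necessity.

Assume that $\ell$ is invertible and $c$ is a coin. Let $F:\mathsf{SBor}\to\mathsf M_{\det}$ be given by Theorem A. Put $K=2^{\mathbb N}$ and $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. Let $\gamma:\mathbf 1\to FK$ have finite marginals $c^{\otimes n}$.

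For a Borel map $f:X\times K\to Y$, put
$$\hat f=Ff\circ(\mathrm{id}\otimes\gamma):FX\to FY,$$
and write $f\sim g$ when $\hat f=\hat g$. The *law* of $f$ is the kernel sending $x$ to the image of fair-coin measure under $f_x=f(x,-)$. Every kernel is such a law [Ka, Lemma 3.22]. We must show that maps with the same law are equivalent. We use four rules.

**(R1)** If $f\sim g$ and $\varphi:X\times Y\to Y'$ is Borel, then $\varphi(x,f)\sim\varphi(x,g)$.

Both give the morphism $F\varphi\circ(\mathrm{id}\otimes\hat f)\circ\mathrm{copy}$.

**(R2)** It suffices to check $f\sim g$ on each part of a countable Borel partition of $X$. It also suffices to check $f(x,sz)\sim g(x,sz)$ for each $s\in2^k$.

This holds because $F$ preserves coproducts, and $\gamma=c^{\otimes k}\otimes\gamma$ under $K\cong2^k\times K$.

**(R3)** Maps into $Y^{\mathbb N}$ are equivalent if all their finite truncations are. Maps $f,g$ into $\overline{\mathbb N}$ are equivalent if $\min(f,n)\sim\min(g,n)$ for all $n\ge1$.

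The first assertion is the Kolmogorov property. The second follows from it by (R1), using the split Borel embedding $k\mapsto(1_{k>n})_n$ of $\overline{\mathbb N}$ into $K$.

**(R4)** If $Y$ is finite, all $f_x,g_x$ are continuous, and $f,g$ have the same law, then $f\sim g$.

There are only countably many continuous maps $K\to Y$. By (R2), we may assume that $f_x,g_x$ do not depend on $x$. They then factor through some $2^n$ and differ by a permutation of $2^n$. By cases and $\neg c=c$, the state $c^{\otimes n}$ is invariant under flipping one bit when the other bits have prescribed values. These transpositions generate all permutations of $2^n$.

**Step 1: the zero sequence is negligible.** Let $\tau:K\to\overline{\mathbb N}$ give the position of the first $1$. Let $p:\mathbf 1\to\mathbf 2$ be the image of $\gamma$ under the indicator of $\tau=\infty$. For states $a,b:\mathbf 1\to A$ in $\mathsf M$, define
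$$a\oplus b=[a,b]\circ c,\qquad a\triangleleft b=[a,b]\circ p.$$
We show that $a\triangleleft b=a$.

Both operations are idempotent, and $\oplus$ is commutative. For $*\in\{\oplus,\triangleleft\}$ we have
$$(a*b)\oplus(a'*b')=(a\oplus a')*(b\oplus b').$$
Indeed, by distributivity both sides are the image of $c\otimes c$, or of $c\otimes p$, under $[a,b,a',b']$. Splitting off the first bit of $\gamma$ also gives $a\triangleleft b=a\oplus(a\triangleleft b)$.

Put $w=a\oplus b$, $u=w\triangleleft a$ and $v=w\triangleleft b$. Then $u\oplus v=w$, $w\oplus u=u$ and $w\oplus v=v$. Therefore
$$w=(w\oplus u)\oplus(v\oplus v)=(w\oplus v)\oplus(u\oplus v)=v\oplus w=v.$$
Since $v=(a\oplus b)\triangleleft(b\oplus b)=(a\triangleleft b)\oplus b$, we obtain
$$(a\triangleleft b)\oplus b=a\oplus b.\tag{2}$$

Let $\rho:\overline{\mathbb N}\to\overline{\mathbb N}$ fix $\mathbb N$ and send $\infty$ to $0$. Compare $\min(\tau,n)$ and $\min(\rho\tau,n)$ on the cylinders of length $n\ge1$. They give the same state except on $[0^n]$, where they give $n$ and $n\triangleleft0$. On $[10^{n-1}]$ both give $0$. Applying $c$ to the first bit combines these two cylinders, and the results agree by (2).

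Hence $\tau\sim\rho\tau$ by (R3). Since $\rho\tau$ never takes the value $\infty$, (R1) gives $p=0$. That is, $a\triangleleft b=a$.

**Step 2: simple maps.** A *clock* is a Borel map $\sigma:X\times K\to\overline{\mathbb N}$ such that, for each $x$, the *cells* $\sigma_x^{-1}(n)$, $n\in\mathbb N$, are nonempty clopen sets of total measure $1$. A map $f$ with countable codomain is *simple* if
$$f(x,z)=\varphi(x,\sigma(x,z)),$$
where $\sigma$ is a clock, $\varphi$ is Borel, and $\varphi(x,-)|_{\mathbb N}$ takes each of its values infinitely often. A function of a simple map is simple.

Every kernel into a countable space is the law of a simple map. To see this, expand each positive probability as a nonterminating binary series, enumerate all the nonzero terms, and choose successive disjoint clopen sets with these measures. Here and below we always take the first suitable clopen set in a fixed enumeration, which makes the construction Borel in $x$.

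*Simple maps $f,g$ with the same law and the same values $\varphi(x,\infty)$ are equivalent.* Fix $x$ and a value $y$ of positive probability. The cells of $f$ and of $g$ labelled $y$ give two infinite series of positive dyadic rationals with the same sum. Merging their partial sums gives a common refinement, in which each term is split into finitely many positive dyadic pieces. Split the cells into clopen sets accordingly, and enumerate the matched pieces over all $y$.

We obtain clocks $\sigma',\sigma''$ with the same law, and one Borel map $\psi$ with $f=\psi(x,\sigma')$ and $g=\psi(x,\sigma'')$. By (R4) and (R3), $\sigma'\sim\sigma''$. Then $f\sim g$ by (R1).

**Step 3: the value at infinity is irrelevant.** We show $\sigma\sim\rho\sigma$ for every clock $\sigma$. Fix $n\ge1$. By (R2), we may assume that $\min(\sigma_x,n)$ does not depend on $x$, and work on a cylinder where it is constant.

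If the constant is less than $n$, the two truncations agree. Otherwise, split $X$ according to whether the cylinder meets finitely or infinitely many cells. In the finite case those cells cover it, since a null clopen set is empty, and again the truncations agree. In the infinite case, renumbering the cells gives a clock on the cylinder. Comparing it with $\tau$ by Step 2 shows that $\min(\rho\sigma,n)$ gives the constant state $n\triangleleft0$. This equals $n$ by Step 1.

So $\sigma\sim\rho\sigma$ by (R3). By (R1), changing $\varphi(x,\infty)$ does not change the equivalence class of a simple map. Hence *any two simple maps with the same law are equivalent*.

**Step 4: all Borel maps.** Call a Borel map on $X\times K$ with finite codomain *good* if it is equivalent to a simple map with the same law.

Let $\mathcal F_0$ consist of the Borel maps with finite codomain that are continuous in $z$. For $0<\alpha<\omega_1$, let $\mathcal F_\alpha$ consist of the pointwise limits of sequences from earlier classes with a common finite codomain. These classes increase and are closed under finite tupling and postcomposition. The sets whose indicators occur form a σ-algebra containing all products of a Borel set with a clopen set. So every Borel map with finite codomain occurs. We show by induction that all of them are good.

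For $f\in\mathcal F_0$, we may assume by (R2) that $f_x$ is a fixed function of the first $k$ bits. Change it to one fixed value at the points $s0^\infty$, for $s\in2^k$. The result is simple, with cells $[s0^n1]$. It is equivalent to $f$ by (R2) and Step 1.

Now let $f=\lim f_n$, with the $f_n$ in earlier classes and with codomain $Y$. The map $(f_n)_n$ takes values in the countable set of eventually constant sequences. Choose a simple map $h$ into that set with the same law. Each finite truncation of $(f_n)_n$ is good by induction, so by Step 3 it is equivalent to the corresponding truncation of $h$. By (R3), $(f_n)_n\sim h$ as maps into $Y^{\mathbb N}$. Applying a Borel extension of $\lim$ gives $f\sim\lim h$. Thus $f$ is good.

Equal laws therefore imply equivalence for finite $Y$. The same follows for $Y=K$ by (R3), and for all nonempty $Y$ by (S1) and (R1). The empty case is trivial.

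**Step 5: the functor.** Define $\overline F$ to agree with $F$ on objects and to send the law of $f$ to $\hat f$. It extends $F$.

Splitting $z\in K$ into its even and odd bits $z',z''$ carries $\gamma$ to $\gamma\otimes\gamma$, by comparison of finite marginals. So composition and tensor product are represented, both in $\mathsf{BorelStoch}$ and in $\mathsf M$, by
$$g(f(x,z'),z'')\qquad\text{and}\qquad\big(f(x,z'),\,g(x',z'')\big).$$
Hence $\overline F$ is a strong Markov functor. It preserves countable coproducts and Kolmogorov products because $F$ is a ΠΣ-functor.

Coins are unique, as observed in [R]. By cases, $\mathrm{xor}\circ(\mathrm{id}\otimes c)$ is the constant state $c$. So for any coin $c'$ we have $\mathrm{xor}\circ(c'\otimes c)=c$, and by symmetry this also equals $c'$.

Any functor $G$ as in the theorem is isomorphic to $F$ on $\mathsf{SBor}$. It sends the fair coin to $c$, and hence fair-coin measure on $K$ to $\gamma$. So the isomorphism is natural for all kernels. Finally, an endomorphism of $\overline F$ is the identity at finite spaces, then at $K$ by finite marginals, and then at retracts of $K$. ∎

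## 8. Sharpness

**Condition (Z) is needed.** In $\mathsf{Set}^{\mathrm{op}}$, both $\ell$ and $\delta$ are maps between terminal objects. But $\mathbf 0\times\mathbf 0\times\mathbf N$ is a two-element set, which is not initial.

**Theorem B needs splitting of idempotents.** Let $\mathsf C\subseteq\mathsf{Pol}_0$ consist of the spaces whose set of isolated points is closed. This subcategory is closed under countable products and coproducts, so it satisfies (Z) and $\delta$ is invertible in it. By uniqueness, a ΠΣ-functor $\mathsf{Pol}_0\to\mathsf C$ followed by the inclusion would be isomorphic to the identity. This is impossible, since $\mathsf C$ omits the convergent sequence.

**Theorem A fails for every $\kappa>\omega_1$, even for κ-complete distributive categories.** Let $\mathcal B(X)$ have generators $g_{n\alpha}$, for $n<\omega$ and $\alpha<\omega_1$, with relations
$$g_{n\alpha}\wedge g_{n\beta}=0\quad(\alpha\ne\beta),\qquad\bigvee_ng_{n\alpha}=1.$$
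A point of $X$ would give an injection $\omega_1\to\omega$, so $X$ has no points. But $X$ is not initial. The relations hold in the regular open algebra of $\omega_1^{\mathbb N}$, where $\omega_1$ is discrete, with $g_{n\alpha}=\{s:s(n)=\alpha\}$.

Let $\mathsf E=\mathsf{Set}\times(\mathsf{Bor}_\kappa/X)$. Let $\mathsf C\subseteq\mathsf E$ consist of the objects that are initial or have a global point. It is closed under κ-products and κ-coproducts. So its initial object is strict, finite products distribute over κ-coproducts, and every $\ell_\mu$ is invertible. It is coreflective in $\mathsf E$, hence κ-complete.

By D(2), any functor $\mathsf{Bor}_\kappa\to\mathsf E$ preserving κ-products and finite coproducts is isomorphic to
$$Y\mapsto\big(\mathsf{Bor}_\kappa(1,Y),\ Y\times X\to X\big).$$
Its value at $X$ has no global point and is not initial. So there is no such functor into $\mathsf C$.

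**For regular $\mu$, the relation $\ell_\mu$ does not follow from the earlier ones.** Consider topological spaces in which intersections of fewer than $\mu$ open sets are open. They form a complete κ-extensive category. In it, $\mathbf 2^\nu$ is discrete for $\nu<\mu$, so $\ell_\nu$ is invertible. The zero sequence is not isolated in $\mathbf 2^\mu$, so $\ell_\mu$ is not invertible. Taking $\mu=\omega_1$ shows that the trichotomy of Theorem C also fails for $\kappa>\omega_1$.

**The conditions in D(2) and D(3) differ.** Take sheaves on $\mathsf{SBor}$ for the topology of finite Borel partitions. The Yoneda embedding preserves countable limits and finite coproducts, so the condition in D(2) holds for $\kappa=\omega_1$. It does not preserve $\mathbb N=\coprod_n1$, because the points do not cover $\mathbb N$. By uniqueness in D(2), the condition in D(3) fails.
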